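\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathrm T}
\newcommand{\e}{\mathfrak e}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\varepsilon}

\title[Generalized Nahm systems with superintegrable discretizations]
{Higher-dimensional Nahm systems admitting superintegrable
Kahan-Hirota-Kimura discretizations: a complete list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension $n$, which Nambu systems built from $n+1$ linear
forms in general position have a Kahan-Hirota-Kimura discretization with $n-1$
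independent rational conserved quantities. The list contains three new
three-dimensional maps, one of which carries both the octahedral and the icosahedral
discrete Nahm system on invariant planes. We also bound the number of rational
conserved quantities of the discretization of an arbitrary quadratic vector field in
terms of its Kovalevskaya exponents.
\end{abstract}

\maketitle

\section{Introduction}

This paper decides, for a family of quadratic vector fields of arbitrary dimension,
when the Kahan-Hirota-Kimura (KHK) discretization has a full set of rational conserved
quantities.

The scheme is due to Kahan \cite{K}. Hirota and Kimura found it independently and
obtained from it integrable discretizations of the Euler and Lagrange tops
\cite{HK1,HK2}. Let
\[
\dot x=f(x)=Q(x)+Bx+f_0,\qquad x\in\C^n,
\]
where $Q(x)=Q(x,x)$ comes from a symmetric bilinear map, $B$ is a matrix and $f_0$ is a
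constant vector. The KHK map $\wt x=\Phi(x)$ with step $2\ep\ne0$ is the birational map
defined by
\[
\frac{\wt x-x}{2\ep}=Q(x,\wt x)+\frac12B(x+\wt x)+f_0,
\qquad\text{that is,}\qquad
\wt x=x+2\ep\,(I-\ep f'(x))^{-1}f(x).
\]
We write $\wt F=F\circ\Phi$. For affine functions $\ell,g_s,h_s$ the definition gives
the rule
\begin{equation}\label{rule}
\dot\ell=\sum_s g_sh_s\quad\Longrightarrow\quad
\wt\ell-\ell=\ep\sum_s(g_s\wt h_s+\wt g_sh_s).
\end{equation}
If $f$ is homogeneous, the maps with different steps are conjugate by dilations, so that
$\ep$ can be normalized at will. We denote by $r(\Phi)$ the maximal number of
functionally independent rational conserved quantities of $\Phi$, and call $\Phi$
\emph{superintegrable} if $r(\Phi)\ge n-1$. (An invariant measure is often required as
well. All maps classified below have one.)

Many integrable KHK maps are collected in \cite{PPS}. General sufficient conditions for
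the survival of an integral are known for cubic Hamiltonians with a constant Poisson
structure \cite{C1}, for Nambu systems with two homogeneous quadratic integrals
\cite{C2}, and for quadratic integrals in two variables \cite{C4}. For Lotka-Volterra
systems see \cite{KQV,EKV,KMMQ}.

Our starting point is the work of Petrera and Zander \cite{PZ} on the systems
\begin{equation}\label{pz}
\dot x=\ell_0^{1-\gamma_0}\ell_1^{1-\gamma_1}\ell_2^{1-\gamma_2}\,
J\nabla\big(\ell_0^{\gamma_0}\ell_1^{\gamma_1}\ell_2^{\gamma_2}\big),
\end{equation}
with linear forms $\ell_i$ and a constant skew-symmetric matrix $J$. In the plane, the
exponents $\gamma=(1,1,1)$, $(1,1,2)$, $(1,2,3)$ give the tetrahedral, octahedral and
icosahedral reduced Nahm systems of \cite{HMM}. It is proved in \cite{PZ} that the KHK
map of \eqref{pz} always has an invariant measure. It is also proved there that for
$\gamma=(1,1,2)$, $(1,2,3)$ the map has a conserved quantity if the three forms are
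linearly dependent; see also \cite{C3}. Under this hypothesis the forms obey a closed
planar system. Zander \cite{Z} later classified the planar maps by their degree growth
and showed that only the three Nahm systems give quadratic growth. Inhomogeneous planar
perturbations are discussed in \cite{PSZ}.

Here we replace three forms in the plane by $n+1$ forms in $\C^n$. Our main result,
Theorem \ref{main}, lists all superintegrable cases for all $n$. Three of them appear to
be new. Their conserved quantities are constructed in Section \ref{sec:new}, which also
extends the octahedral conserved quantity to a class of quartic integrals of arbitrary
quadratic vector fields. Section \ref{sec:obs} develops the obstructions, among them a
bound for $r(\Phi)$ valid for any quadratic vector field (Theorem \ref{kov}). The proof
of Theorem \ref{main} is completed in Section \ref{sec:proof}. No step relies on computer
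algebra.

\section{Nambu generalizations of reduced Nahm systems}

Let $n\ge2$ and let $\ell_0,\dots,\ell_n$ be linear forms on $\C^n$, any $n$ of which are
linearly independent. We rescale them so that $\ell_0+\dots+\ell_n=0$. Given linearly
independent vectors $\gamma^{(1)},\dots,\gamma^{(n-1)}\in\C^{n+1}$, consider the Nambu
system \cite{N}
\begin{equation}\label{nambu}
\dot x=\ell_0\cdots\ell_n\,\det(\e,\nabla\log H_1,\dots,\nabla\log H_{n-1}),
\qquad H_s=\prod_{i=0}^n\ell_i^{\gamma_i^{(s)}},
\end{equation}
where $\e$ is the formal column of the unit vectors of $\C^n$. The functions $H_s$ are
integrals of motion.

The variables $y_i=\ell_i(x)$ identify $\C^n$ with the hyperplane
$\Sigma=\{y_0+\dots+y_n=0\}$ of $\C^{n+1}$. Let $e_0,\dots,e_n$ be the standard basis of
$\C^{n+1}$. The determinant of the vectors $\nabla\ell_k$, $k\ne j$, equals $(-1)^jD$
with a constant $D\neq0$. Hence the Cauchy-Binet formula gives
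\[
\dot y_i/y_i=D\det(y,e_i,\gamma^{(1)},\dots,\gamma^{(n-1)}).
\]
The right-hand side is a skew-symmetric form in $(e_i,y)$ of rank two, whose kernel is
spanned by the $\gamma^{(s)}$. Writing $[p,q]=\det(p,q)$ for $p,q\in\C^2$, we can
therefore find points $p_0,\dots,p_n$ spanning $\C^2$ such that \eqref{nambu} becomes the
Lotka-Volterra system
\begin{equation}\label{lv}
\dot y_i=u_iy_i,\qquad u_i=[p_i,P(y)],\qquad P(y)=\sum_{j=0}^ny_jp_j,\qquad y\in\Sigma .
\end{equation}
Every spanning set of points arises in this way. Each relation $\sum\gamma_ip_i=0$ gives
the integral $\prod y_i^{\gamma_i}$. A basis of relations gives $n-1$ independent
integrals, because the vector field is not zero.

We call $p_0,\dots,p_n$ a \emph{configuration}. We also allow configurations which do not
span $\C^2$; for these the vector field \eqref{lv} vanishes. Two configurations are
\emph{equivalent} if they differ by a reordering and an invertible linear map of $\C^2$,
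which only rescales time. The \emph{type} of a spanning triple is its relation
$(\gamma_0,\gamma_1,\gamma_2)$, taken up to order and a common factor.

\begin{ex}
A triple of type $\gamma$ gives the planar system \eqref{pz}. The square
$\{(0,\pm1),(\pm1,0)\}$ gives the three-dimensional Nambu system with integrals
$\ell_0\ell_1$ and $\ell_2\ell_3$ of \cite[Section 3]{PZ}. Two double points give the
system with integrals $\ell_0/\ell_1$ and $\ell_2/\ell_3$ of \cite[Section 4]{PZ}.

If $p_n=0$, then $y_n$ is constant and $y_0,\dots,y_{n-1}$ are free variables. Thus
adding the origin to a configuration amounts to dropping the constraint $y\in\Sigma$. From
the type $(1,1,1)$ and from the square one obtains in this way the periodic Volterra
chains with three and four particles.
\end{ex}

By \eqref{rule}, the KHK map of \eqref{lv} is given by
\begin{equation}\label{dlv}
\wt y_i(1-\ep u_i)=y_i(1+\ep\wt u_i),\qquad i=0,\dots,n.
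\end{equation}
The invariant measures found in \cite{PZ} for three and four forms persist in the whole
family. A related factorization of the Jacobian is used in \cite{KMMQ}.

\begin{prop}\label{measure}
For every configuration the map \eqref{dlv} on $\Sigma$ preserves the form
\[
\Omega=\frac{\mathrm dy_1\wedge\dots\wedge\mathrm dy_n}{y_0y_1\cdots y_n}.
\]
\end{prop}

\begin{proof}
Consider \eqref{lv} and \eqref{dlv} on all of $\C^{n+1}$. Let $A=([p_i,p_j])$, and let
$W$ be the diagonal matrix with entries
$\ep y_i/(1-\ep u_i)=\ep\wt y_i/(1+\ep\wt u_i)$. Since
$f'=\operatorname{diag}(u_i)+\operatorname{diag}(y_i)A$, we have
\[
\det\frac{\partial\wt y}{\partial y}
=\frac{\det(I+\ep f'(\wt y))}{\det(I-\ep f'(y))}
=\frac{\det(I+WA)}{\det(I-WA)}\prod_{i=0}^n\frac{1+\ep\wt u_i}{1-\ep u_i}.
\]
Transposition gives $\det(I+WA)=\det(I-AW)=\det(I-WA)$, so the Jacobian equals
$\prod\wt y_i/y_i$. Thus the map preserves $\mathrm d(\sum y_i)\wedge\Omega$. It also
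preserves the linear integral $\sum y_i$, and the claim follows.
\end{proof}

If $p_i=p_j$, then \eqref{dlv} conserves $y_i/y_j$, while $y_i+y_j$ and the remaining
variables obey the equations of the configuration without $p_j$. The map is then the
product of an identity map and a KHK map of lower dimension. So it is enough to consider
distinct points.

\begin{thm}\label{main}
Let $n\ge2$ and let $p_0,\dots,p_n\in\C^2$ be distinct. The KHK map of \eqref{lv} is
superintegrable if and only if one of the following holds.
\begin{enumerate}
\item[(i)] All points lie on one straight line.

\smallskip
\item[(ii)] $n=2$ and the type is $(1,1,1)$, $(1,1,2)$, $(1,2,3)$, $(1,1,0)$, $(1,0,0)$,
or $(m,1,-1)$ with a positive integer $m$.

\smallskip
\item[(iii)] $n=3$ and the configuration is equivalent to one of
\begin{align*}
\mathcal A&=\{(0,1),\ (0,-1),\ (1,0),\ (-1,0)\},\\
\mathcal B&=\{(0,1),\ (0,-1),\ (1,1),\ (1,-1)\},\\
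\mathcal C&=\{(0,1),\ (-1,-1),\ (1,-1),\ (0,-1)\},\\
\mathcal D&=\{(0,1),\ (-1,-1),\ (1,-1),\ (2,-1)\}.
\end{align*}

\item[(iv)] The configuration is obtained by adding the origin to a triple of type
$(1,1,1)$, $(1,1,0)$ or $(1,1,-1)$, or to a configuration equivalent to $\mathcal A$.
\end{enumerate}
\end{thm}

In case (i) the vector field is radial. Apart from this case, superintegrability is
impossible for $n\ge5$, although the continuous system has $n-1$ independent rational
integrals whenever the $p_i$ have rational coordinates. Case (ii) is the counterpart of
the result of \cite{Z} for rational conserved quantities. The maps in (iv) and the map for
$\mathcal A$ were known to be integrable \cite{PPS,PZ}. What is new is the integrability
of $\mathcal B$, $\mathcal C$, $\mathcal D$ and the completeness of the list in higher
dimensions.

\section{Classes with preservation of integrals}\label{sec:new}

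Let $f$ be any quadratic vector field, and let $\ell\ne0$ and $u$ be affine functions with
$\dot\ell=u\ell$. By \eqref{rule} we have $\wt\ell(1-\ep u)=\ell(1+\ep\wt u)$. This is the
known preservation of affine Darboux polynomials \cite{D1}. We use it in the form
\begin{equation}\label{abc}
\wt a=b,\qquad\text{where}\quad a=\frac{\ep\ell}{1+\ep u},\quad
b=\frac{\ep\ell}{1-\ep u},\qquad\text{and we put}\quad c=\wt b .
\end{equation}
In the next statement nothing is assumed about the remaining equations of motion.

\begin{prop}\label{general}
For a quadratic vector field in any dimension the following hold.
\begin{enumerate}
\item[(i)] Let $\dot\ell=u\ell$, and let $\xi$ be a vector of affine functions with
$\dot\xi=K\xi$, where $K=\ell M-uI$ and $M$ is a constant matrix. Then
$\eta=\ell\xi/(1-\ep^2u^2)$ satisfies
\begin{equation}\label{eta}
(I-aM)\wt\eta=(I+cM)\eta .
\end{equation}
Let $q$ be a linear or quadratic form conserved by the linear system
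$\dot\theta=M\theta$, so that $q(\ell\xi)$ is an integral of $f$. Then the KHK map
conserves
\[
q\big(\ell\,(I-\ep^2K^2)^{-1}\xi\big).
\]

\item[(ii)] Let $\dot\ell_1=u_1\ell_1$ and $\dot\ell_2=u_2\ell_2$, with affine functions
such that $u_1-u_2=m\ell$, where $\ell=\ell_1+\ell_2$ and $m\in\C$. Then
$\dot\ell=u\ell$ with $u=u_1-m\ell_2$, and $R=\ell_1/\ell_2$ satisfies
\[
\wt R=\frac{1+mb}{1-mb}\,R .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Rule \eqref{rule} gives $(I-\ep K)\wt\xi=(I+\ep\wt K)\xi$. Moreover
\[
I-\ep K=(1+\ep u)(I-aM),\qquad I+\ep K=(1-\ep u)(I+bM).
\]
Together with $\wt\ell/(1+\ep\wt u)=\ell/(1-\ep u)$ this yields \eqref{eta}. Put
\[
\theta=\ell(I-\ep^2K^2)^{-1}\xi=(I-aM)^{-1}(I+bM)^{-1}\eta .
\]
All matrices involved commute, so \eqref{eta} gives $(I-bM)\wt\theta=(I+bM)\theta$, that
is, $\wt\theta-\theta=2bM\theta_*$ with $\theta_*=(\theta+\wt\theta)/2$. As
$\deg q\le2$, we obtain
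$q(\wt\theta)-q(\theta)=2b\,\nabla q(\theta_*)^{\T}M\theta_*=0$.

\smallskip
\noindent(ii) We have $\dot\ell=u_1\ell-m\ell\ell_2=u\ell$ and
$\dot\ell_1=u\ell_1+m\ell_1\ell_2$. Hence
\[
\wt\ell_1(1-\ep u)-\ell_1(1+\ep\wt u)=\ep m(\wt\ell_1\ell_2+\ell_1\wt\ell_2).
\]
By \eqref{abc} the left-hand side equals
$\ep(\wt\ell_1\ell-\ell_1\wt\ell)/b=\ep(\wt\ell_1\ell_2-\ell_1\wt\ell_2)/b$. Dividing by
$\ell_2\wt\ell_2$ we get $\wt R-R=mb(\wt R+R)$.
\end{proof}

The octahedral integral is the case $M=\operatorname{diag}(-1,1)$,
$q=\theta_1\theta_2$ of part (i). For that planar system, a denominator with four linear
factors was found by computer in \cite{D2}.

We now write down the systems $\mathcal C$ and $\mathcal D$, numbering the points as they
are listed in Theorem \ref{main}. For any configuration with $p_0=(0,1)$ and
$p_j=(m_j,-1)$, $j\ge1$, the second component of $P$ equals $2y_0$ on $\Sigma$, so that
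\begin{equation}\label{apex}
u_0=-\sum_{j\ge1}m_jy_j,\qquad u_j=2m_jy_0-u_0 .
\end{equation}
Eliminating $y_0=-(y_1+y_2+y_3)$ we find
\[
\mathcal C:\ \left\{\begin{array}{l}
\dot y_1=y_1(y_1+3y_2+2y_3),\\[2pt]
\dot y_2=-y_2(3y_1+y_2+2y_3),\\[2pt]
\dot y_3=y_3(y_2-y_1),
\end{array}\right.
\qquad
\mathcal D:\ \left\{\begin{array}{l}
\dot y_1=y_1(y_1+3y_2+4y_3),\\[2pt]
\dot y_2=-y_2(3y_1+y_2),\\[2pt]
\dot y_3=-y_3(5y_1+3y_2+2y_3).
\end{array}\right.
\]
Neither field is divergence free, so they are not among the Hamiltonian systems of
\cite{C1} or the Nambu systems of \cite{C2}.

\begin{prop}\label{new}
The KHK maps for $\mathcal B$, $\mathcal C$, $\mathcal D$ have the following pairs of
independent conserved quantities.
\begin{enumerate}
\item[(i)] For $\mathcal B$:
\[
\frac{y_0y_1}{1-\ep^2u_0^2},\qquad\frac{y_1y_2}{y_0y_3}.
\]
\item[(ii)] For $\mathcal C$:
\[
\frac{y_0^2y_1y_2}{(1-\ep^2u_1^2)(1-\ep^2u_2^2)},\qquad\frac{y_0y_3}{1-\ep^2u_0^2}.
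\]
\item[(iii)] For $\mathcal D$:
\begin{align*}
H_\ep&=\frac{y_0^2y_1y_2}{(1-\ep^2u_1^2)(1-\ep^2u_2^2)},\\
K_\ep&=\frac{y_0y_1y_3}{y_2\big(1-\ep^2u_0^2+4\ep^2y_0(6y_1+2y_2+3y_3)\big)}.
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
For $\ep=0$ each pair reduces to the monomials attached to a basis of relations. So each
pair is independent for small $\ep$, and by scaling for all $\ep$. It remains to check
conservation.

\smallskip
\noindent(i) Whenever $p_j=-p_i$, we have $u_j=-u_i$, and \eqref{dlv} shows that
\begin{equation}\label{pair}
\frac{y_iy_j}{1-\ep^2u_i^2}
\end{equation}
is conserved, as in \cite{PZ}. Next, put $\ell=2y_2+2y_0=-2y_3-2y_1$. Then
$u_2-u_0=u_3-u_1=\ell$. By Proposition \ref{general}(ii), the ratios $y_2/y_0$ and
$y_3/y_1$ are multiplied by the same factor.

\smallskip
\noindent(ii) By \eqref{apex}, Proposition \ref{general}(i) applies with $\ell=2y_0$,
$u=u_0$, $\xi=(y_1,y_2,y_3)^{\T}$ and $M=\operatorname{diag}(-1,1,0)$. Take
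$q=\theta_1\theta_2$ and $q=\theta_3$.

\smallskip
\noindent(iii) The same argument with $(m_1,m_2,m_3)=(-1,1,2)$ gives $H_\ep$. For
$K_\ep$ we rescale $\eta$ by a constant and put
\[
\eta_j=-\frac{4\ep^2y_0y_j}{1-\ep^2u_0^2},\qquad N_s=\sum_{j=1}^3m_j^s\eta_j
\quad(s\in\Z).
\]
From \eqref{abc}, \eqref{apex} and \eqref{eta} we get
\[
N_0=ab,\quad N_1=b-a,\quad\wt N_0=bc,\quad\wt N_1=c-b,\quad
\wt N_s-N_s=cN_{s+1}+a\wt N_{s+1}.
\]
The function $L=1-6\eta_1-2\eta_2-3\eta_3$ can be written in two ways:
\[
L=1+2N_{-1}-4N_0=1-3N_0+2N_1-N_2 .
\]
The first and the second expression give, respectively,
\begin{align*}
\wt L-L&=4abc-4(bc-ab)=4b(a-c+ac),\\
cL+a\wt L&=a+c-6abc+2(\wt N_0-N_0)-(\wt N_1-N_1)=2b(1+c-a-3ac).
\end{align*}
Solving these two linear equations we obtain
\[
(a+c)L=2b(1+c)(1+a)(1-2a),\qquad(a+c)\wt L=2b(1-a)(1-c)(1+2c).
\]
Therefore, by \eqref{eta},
\[
\frac{\wt L}{L}=\frac{1-c}{1+a}\cdot\frac{1+2c}{1-2a}\cdot\frac{1-a}{1+c}
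=\frac{\wt\eta_1}{\eta_1}\cdot\frac{\wt\eta_3}{\eta_3}\cdot\frac{\eta_2}{\wt\eta_2}.
\]
So $\eta_1\eta_3/(\eta_2L)=-4\ep^2K_\ep$ is conserved.
\end{proof}

On the invariant plane $y_3=0$ the system $\mathcal D$ has type $(1,1,2)$, with conserved
quantity $H_\ep$. On the invariant plane $y_2=0$ it has type $(1,2,3)$, with conserved
quantity $H_\ep K_\ep$, a deformation of $y_0^3y_1^2y_3$. Thus the two integrability
statements of \cite[Section 2]{PZ} are restrictions of Proposition \ref{new}(iii).

\section{Obstructions to the preservation of integrals}\label{sec:obs}

We obtain necessary conditions by expanding the map along an invariant subspace. The
method goes back to Ziglin \cite{Zi}, whose lemma on leading terms is the first step of
the proof below. Casale and Roques \cite{CR} developed it for rational maps, and a bound
of the same kind at a fixed point is given in \cite{FGZ}. The use of higher-order terms
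in part (ii) follows the idea of \cite{MRS}. We include a proof of the version we need.

\begin{lemma}\label{zig}
Let $\Phi$ be a birational map, written in birational coordinates
$(t,z)\in\C^{n-d}\times\C^d$ and regular at the generic point of $\{z=0\}$. Give $t$
weight zero and the $z_i$ positive integer weights. Assume that
\[
\wt t=\phi(t)+\dots,\qquad\wt z_i=g_i(t)z_i+\dots,
\]
where $\phi$ is birational, $g_i\ne0$, and dots stand for terms of higher weight.
\begin{enumerate}
\item[(i)] Let $\Lambda$ be the group of all $m\in\Z^d$ such that
$\prod g_i^{m_i}=G/(G\circ\phi)$ for some nonzero $G\in\C(t)$. Then
$r(\Phi)\le r(\phi)+\operatorname{rank}\Lambda$.

\smallskip
\item[(ii)] Let $\Phi$ be superintegrable, $d=n-1$, all weights equal to one, and
$\phi(t)=t+h$ with $h\neq0$. Assume that, possibly after a formal substitution
$z_i\mapsto z_i(1+O(z))$ with coefficients in $\C(t)$,
\[
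\wt z_i=z_i\big(1+S_i(t,z)+O(z^{N+1})\big),\qquad i=1,\dots,d,
\]
where the $S_i$ are homogeneous polynomials in $z$ of degree $N\ge1$. Then every
coefficient of every $S_i$ has the form $G(t+h)-G(t)$ with $G\in\C(t)$. In particular,
the sum of its residues at the finite poles is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero rational function expands as $F=F_0+F_1+\dots$, where $F_0\neq0$ and the
$F_j\in\C(t,z)$ are weighted homogeneous of consecutive increasing weights. If $F$ is
conserved by $\Phi$, then its leading term $F_0$ is conserved by
$\Phi_0\colon(t,z_i)\mapsto(\phi(t),g_i(t)z_i)$.

Let $s$ be the transcendence degree of the field generated by all these leading terms. We
claim that $s\ge r=r(\Phi)$. Take $r$ independent conserved quantities with common
denominator $V$. The polynomials of degree at most $k$ in them form a space of dimension
$\binom{k+r}{r}$, consisting of fractions $U/V^k$ with $\deg U=O(k)$. Their leading terms
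span a space of the same dimension, consisting of fractions with denominator $V_0^k$ and
numerator of degree $O(k)$. Restriction to a generic affine subspace of dimension $s$ is
injective on the field of leading terms. So this dimension is $O(k^s)$, and $s\ge r$.

\smallskip
\noindent(i) Let $U/V$ be conserved by $\Phi_0$, with $U,V$ coprime in $\C(t)[z]$. Since
$\Phi_0$ induces an automorphism of this ring, it multiplies $U$ and $V$, and hence each
of their terms, by the same element of $\C(t)$. So $U/V$ is a rational function of
conserved monomials $G(t)z^m$. For such a monomial $m\in\Lambda$, and two of them with the
same $m$ differ by a factor conserved by $\phi$. Therefore
$r(\Phi)\le s\le r(\phi)+\operatorname{rank}\Lambda$.

\smallskip
\noindent(ii) The formal substitution does not change leading terms. Let $F$ be
conserved. Comparing terms in $\wt F=F$ we find, successively for $j=0,\dots,N-1$, that
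$F_j(t+h,z)=F_j(t,z)$, so that $F_j$ does not depend on $t$. At the next order we get
\[
F_N(t+h,z)-F_N(t,z)+\sum_iz_i\frac{\partial F_0}{\partial z_i}(z)\,S_i(t,z)=0 .
\]
By the claim above there are $d$ conserved quantities with independent leading terms. The
resulting linear system for the $S_i$ has an invertible matrix which does not depend on
$t$. Hence $S_i=G_i(t+h,z)-G_i(t,z)$ with rational $G_i$. Finally, the coefficients of
$S_i$ are constant linear combinations of its values at finitely many generic points $z$.
\end{proof}

Let $f=Q+Bx+f_0$ be a quadratic vector field and let $x_*\ne0$ satisfy $Q(x_*)=-x_*$.
Then $Q'(x_*)x_*=-2x_*$. Denote by $\lambda_1,\dots,\lambda_{n-1}$ the eigenvalues of
$Q'(x_*)$ on $\C^n/\C x_*$. The numbers $\lambda_i+1$ are the nontrivial Kovalevskaya
exponents. For differential equations, algebraic integrability is related to their
rationality \cite{Y}. For the KHK map the relevant property is integrality.

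\begin{thm}\label{kov}
Call $\lambda,\lambda'$ equivalent if $\lambda-\lambda'\in2\Z$ or
$\lambda+\lambda'\in2\Z$. Let $\nu$ be the number of equivalence classes among the
non-integer $\lambda_i$. Then the KHK map of $f$ has at most $n-1-\nu$ conserved quantities
which are rational in $(x,\ep)$ and independent as functions of $x$. If $f$ is
homogeneous, then $r(\Phi)\le n-1-\nu$ for every $\ep\ne0$.
\end{thm}

\begin{proof}
First let $f=Q$ and $2\ep=1$. The map sends $x_*/t$ to $x_*/(t+1)$. Its linearization
along this line is
\[
\Big(I-\frac{Q'(x_*)}{2t}\Big)\,\delta\wt x=\Big(I+\frac{Q'(x_*)}{2(t+1)}\Big)\,\delta x .
\]
Write $x=x_*/t+\sum z_iv_i$, where $Q'(x_*)$ is upper triangular on $\C^n/\C x_*$ in the
basis $v_i$, and give $z_i$ the weight $n+i$. The off-diagonal and the nonlinear terms
then have higher weight. So Lemma \ref{zig} applies with $\phi(t)=t+1$, $r(\phi)=0$, and
\begin{equation}\label{g}
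g_i(t)=\frac{t}{t+1}\cdot\frac{t+1+\lambda_i/2}{t-\lambda_i/2}.
\end{equation}
In each class modulo $\Z$, a function $G(t)/G(t+1)$ has as many zeros as poles. Hence
every $m\in\Lambda$ satisfies
\[
\sum_im_i\big(\langle-\lambda_i/2\rangle-\langle\lambda_i/2\rangle\big)=0
\]
in the free abelian group with generators $\langle\zeta\rangle$, $\zeta\in\C/\Z$. The
element in parentheses is nonzero for $\lambda_i\notin\Z$, and inequivalent $\lambda_i$
give elements with disjoint supports. Thus $\operatorname{rank}\Lambda\le n-1-\nu$.

For general $f$, the variables $X_0=2\ep$, $X=2\ep x$ obey the KHK map with unit step of
the homogeneous system $\dot X_0=0$, $\dot X=Q(X)+X_0BX+X_0^2f_0$. At $(0,x_*)$ this
system has one more eigenvalue, equal to $0$, and its KHK map has one more conserved
quantity, $X_0$. The homogeneous case in dimension $n+1$ gives the claim.
\end{proof}

We return to \eqref{lv}. Suppose that $p_i,p_j$ are linearly independent, and normalize
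$[p_i,p_j]=1$. For every other point put
\begin{equation}\label{lambda}
p_k=-\alpha_kp_i-\beta_kp_j,\qquad\lambda_k=\alpha_k+\beta_k .
\end{equation}
The vector $x_*=e_i-e_j$ satisfies $f(x_*)=-x_*$ and $u_k(x_*)=\lambda_k$. The $y_k$,
$k\neq i,j$, are coordinates on $\Sigma/\C x_*$, so the $\lambda_k$ are the eigenvalues
which appear in Theorem \ref{kov}.

\begin{ex}
The bound of Theorem \ref{kov} is attained in every even dimension $n=2N$. Take the points
$(0,1)$ and $(\pm m_j,-1)$, where $m_1=1$ and $m_2,\dots,m_N$ are distinct rational numbers
between $0$ and $1/2$. Relative to the pair $(0,1)$, $(1,-1)$, the point $(m,-1)$ has
$\lambda=1-2m$. So $\nu=N-1$ and $r(\Phi)\le N$. On the other hand, \eqref{apex} and
Proposition \ref{general}(i) give a conserved quantity for each pair $\pm m_j$, and these
deform independent monomials. Thus the differential equations have $2N-1$ independent
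rational integrals, while the KHK map has exactly $N$.
\end{ex}

For $\rho\in\Z$ we shall use the rational function
\begin{equation}\label{Pi}
\Pi_\rho(t)=\frac{\Gamma\big(t+\frac{1+\rho}2\big)}{\Gamma\big(t+\frac{1-\rho}2\big)},
\qquad\text{which satisfies}\qquad
\frac{\Pi_\rho(t+1)}{\Pi_\rho(t)}=\frac{2t+1+\rho}{2t+1-\rho}.
\end{equation}
We call a configuration superintegrable if its KHK map is.

\begin{prop}\label{cond}
A superintegrable configuration of distinct points has the following properties.
\begin{enumerate}
\item[(C0)] Every subconfiguration is superintegrable.

\smallskip
\item[(C1)] If $[p_i,p_j]\ne0$, then all numbers $\lambda_k$ in \eqref{lambda} are
integers.

\smallskip
\item[(C2)] If $[p_i,p_j]=0$ and $i\neq j$, then the nonzero numbers among the
$[p_k,p_i-p_j]$ are equal up to sign.

\smallskip
\item[(C3)] Let $[p_i,p_j]\ne0$ and let $\lambda_k$ be positive and odd. Then for any fourth
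point $p_l$, either $\lambda_l$ is odd and $|\lambda_l|\le\lambda_k$, or
$[p_l,\,p_i+p_j-p_k]=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We normalize $2\ep=1$.

\smallskip
\noindent(C0) The map is regular near $y=0$. By \eqref{dlv} it restricts on the hyperplane
$y_l=0$ to the KHK map $\phi$ of the configuration without $p_l$. Lemma \ref{zig}(i) with
$z=y_l$ gives $r(\phi)\ge r(\Phi)-1$.

\smallskip
\noindent(C1) This follows from Theorem \ref{kov}.

\smallskip
\noindent(C2) The line $y=t(e_i-e_j)$ consists of fixed points. Apply Lemma \ref{zig}(i)
with $z_k=y_k$, $k\ne i,j$. Here $\phi$ is the identity and
$g_k=(2+\sigma_kt)/(2-\sigma_kt)$ with $\sigma_k=[p_k,p_i-p_j]$. If $\sigma_k,\sigma_l$
are nonzero and $\sigma_k\ne\pm\sigma_l$, then $g_k,g_l$ are multiplicatively independent.
This gives $r(\Phi)\le1+(n-3)$, a contradiction.

\smallskip
\noindent(C3) By (C0) we may assume that there are only four points. Let $[p_i,p_j]=1$ and
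\[
v=e_k-\frac{(1+\beta_k)e_i+(1+\alpha_k)e_j}{\lambda_k+2}\in\Sigma,
\qquad\text{so that}\qquad
P(v)=-\frac{\lambda_k+1}{\lambda_k+2}\,(p_i+p_j-p_k).
\]
The components $i,k,l$ of $f'(x_*)v$ are $-v_i+[p_i,P(v)]=\lambda_kv_i$, $\lambda_k$ and
$0$. Hence $f'(x_*)v=\lambda_kv$. Introduce coordinates $(t,z_k,z_l)$ by
\[
y=\frac{x_*}{t}+y_kv+y_l(e_l-e_j),\qquad
y_k=\frac{\Pi_{\lambda_k+1}(t)}{t}\,z_k,\qquad y_l=\frac{\Pi_{\lambda_l+1}(t)}{t}\,z_l .
\]
They are birational by (C1). By \eqref{dlv}, \eqref{g} and \eqref{Pi}, the hypotheses of
Lemma \ref{zig}(ii) hold with $h=N=1$.

Put $\Pi=\Pi_{\lambda_k+1}$ and $\kappa=[p_l,P(v)]$. On the plane $z_l=0$ we have
$u_l=(\lambda_l+\kappa\Pi(t)z_k)/t$. Since $v$ is an eigenvector, we also have
$\wt t=t+1+O(z_k^2)$ there. From $\wt y_l/y_l=(2+\wt u_l)/(2-u_l)$ it follows that the
coefficient of $z_k$ in $S_l$ is
\[
\kappa\left(\frac{\Pi(t+1)}{2(t+1)+\lambda_l}+\frac{\Pi(t)}{2t-\lambda_l}\right).
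\]
Here $\Pi$ is an even polynomial with zeros $\pm\frac12,\pm\frac32,\dots,\pm\frac{\lambda_k}2$.
So the sum of the residues equals $\kappa\,\Pi(\lambda_l/2)$. It must vanish, which is the
stated alternative.
\end{proof}

One configuration has to be excluded by going one order further.

\begin{prop}\label{trap}
The configuration $\mathcal E=\{(1,1),(-1,1),(3,-1),(-3,-1)\}$ is not superintegrable.
\end{prop}

\begin{proof}
Put $\ell=4y_0+4y_1=-4y_2-4y_3$. Then $u_0-u_1=\ell$ and $u_2-u_3=3\ell$. So Proposition
\ref{general}(ii) applies to $R_1=y_0/y_1$ and to $R_2=y_2/y_3$, with
$u=u_0-4y_1=y_0-y_1-3(y_2-y_3)$. The functions $t=1/b$, $R_1$, $R_2$ are birational
coordinates. By \eqref{abc} we have $\wt t-t=-2\wt u/\wt\ell$, and the map takes the form
\[
\wt R_1=\frac{t+1}{t-1}R_1,\qquad\wt R_2=\frac{t+3}{t-3}R_2,\qquad
\wt t=t+2-\frac{\wt R_1}{1+\wt R_1}-\frac{3\wt R_2}{1+\wt R_2}.
\]
Set $R_1=(t-1)z_1$ and $R_2=(t-3)(t-1)(t+1)z_2$. Then
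\[
\wt t=t+2-(t+1)E,\qquad\wt z_1=\frac{z_1}{1-E},\qquad
\wt z_2=z_2\prod_{s\in\{-1,1,3\}}\Big(1-\frac{t+1}{t+s}\,E\Big)^{-1},
\]
where
\[
E=\frac{z_1}{1+(t+1)z_1}+\frac{3(t-1)(t+3)z_2}{1+(t-1)(t+1)(t+3)z_2}.
\]
The power series $E$, $\wt t$, $\wt z_1$ have coefficients polynomial in $t$, while
\[
\wt z_2=z_2\big(1+\sigma(t)E+O(z^2)\big),\qquad\sigma(t)=3+\frac2{t-1}-\frac2{t+3}.
\]

Suppose that the map is superintegrable. By Lemma \ref{zig}(ii) with $h=2$, $N=1$, there
is a substitution $Z_i=z_i(1+O(z))$ such that $\wt Z_i=Z_i(1+O(Z^2))$. For $Z_1$ we may
take $z_1(1-G_1(t)z_1-G_2(t)z_2)$, where $G_1,G_2$ are polynomials with
\[
G_1(t+2)-G_1(t)=1,\qquad G_2(t+2)-G_2(t)=3(t-1)(t+3).
\]
In the expression
\[
\frac{\wt Z_1}{Z_1}=\frac{1-G_1(\wt t\,)\wt z_1-G_2(\wt t\,)\wt z_2}
{(1-E)\,(1-G_1(t)z_1-G_2(t)z_2)}
\]
poles in $t$ come only from $\wt z_2$. So the coefficient of $z_1z_2$, which is also the
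coefficient of $Z_1Z_2$, equals $-G_2(t+2)\sigma(t)$ plus a polynomial. The sum of its
residues is $-2(G_2(3)-G_2(-1))=24$. This contradicts Lemma \ref{zig}(ii) with $N=2$.
\end{proof}

\section{Classification of the superintegrable cases}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that the listed configurations are superintegrable.

In case (i) the vector $P(y)$, $y\in\Sigma$, is parallel to the line. So all $u_i$
coincide, and \eqref{dlv} conserves all ratios $y_i/y_j$.

In case (iv) the variable attached to the origin is conserved. For $\mathcal A$, and for
the type $(1,1,0)$, the remaining conserved quantities are given by \eqref{pair}. For the
type $(1,1,1)$ the system in $(y_0,y_1,y_2)\in\C^3$ is $\dot y=J\nabla H$ with
$H=y_0y_1y_2$, where $J$ is a multiple of the vector product with $(1,1,1)$. For any cubic
$H$ and constant skew-symmetric $J$, the KHK map conserves
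$H+\frac{2\ep}3\nabla H^{\T}(I-\ep f')^{-1}f$ \cite{C1}. For the type $(1,1,-1)$ the system
is $\dot y=\ell^2J\nabla(q/\ell)$ with $J$ as before, $q=y_0y_1$ and $\ell=y_2$. For any
quadratic form $q$ and linear form $\ell$, the KHK map of such a system conserves $q/\ell$
\cite[Section 4]{PZ}. In each case independence follows by letting $\ep\to0$.

Proposition \ref{new} and (C0) now cover case (iii) and all types in (ii) except
$(m,1,-1)$. For the latter take $p_0=(1,0)$, $p_1=(m,1)$, $p_2=(0,1)$ and $2\ep=1$. Then
$\dot y_0=-y_0^2$, so $t=1/y_0$ satisfies $\wt t=t+1$. Proposition \ref{general}(ii)
applies with $\ell=y_1+y_2$ and $b=-1/(2t+1)$. By \eqref{Pi}, the function
$\Pi_m(t)\,y_1/y_2$ is conserved.

\smallskip
Conversely, consider a superintegrable configuration of distinct points which is not
collinear. By (C0), Propositions \ref{cond} and \ref{trap} apply to all its subsets. In
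Steps 2--4 the origin is not among the points.

\smallskip
\noindent\emph{Step 1: three points.} The relation of a non-collinear triple can be
normalized by $\gamma_0+\gamma_1+\gamma_2=1$. If $\gamma_k\ne0$, the other two points are
independent and $\lambda_k+1=1/\gamma_k$. By (C1), each nonzero $\gamma_k$ is the reciprocal
of an integer. If one of them equals $1$, the other two are opposite, and the type is
$(1,0,0)$ or $(m,1,-1)$. Otherwise all $\gamma_k\le1/2$, hence all $\gamma_k\ge0$, and the
solutions are
\[
(\tfrac12,\tfrac12,0),\qquad(\tfrac13,\tfrac13,\tfrac13),\qquad
(\tfrac14,\tfrac14,\tfrac12),\qquad(\tfrac16,\tfrac13,\tfrac12).
\]
This is list (ii).

\smallskip
\noindent\emph{Step 2: four points, two of them proportional.} Together with a point off
their line, two proportional points form a triple of type $(1,1,0)$. So they are opposite,
say $p_0=(0,1)$, $p_1=(0,-1)$, and no other point lies on their line. By (C2) we may assume
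that $p_2=(1,0)$ and $p_3=\pm(1,s)$. Relative to the pair $p_0,p_2$ we have $\lambda_1=1$,
$\lambda_3=\mp(1+s)$ and $p_0+p_2-p_1=(1,2)$. So (C3) gives $s\in\{0,-2,2\}$. For $s=0$
we obtain $\mathcal A$. For $s=\pm2$, a shear and possibly a reflection give $\mathcal B$
if $p_3=(1,s)$, and $\mathcal C$ if $p_3=-(1,s)$.

\smallskip
\noindent\emph{Step 3: four pairwise independent points.} By Step 1, a non-collinear
triple lies in $\Q^2$ in a suitable basis. The fourth point forms a non-collinear triple
with two of these points, so it lies in $\Q^2$ as well. Suppose that three of the points
satisfy $[p,q],[q,r],[p,r]>0$. Their relation $[q,r]p-[p,r]q+[p,q]r=0$ has coefficients of
both signs. So they are collinear or of type $(m,1,-1)$, and accordingly
\begin{equation}\label{alt}
[p,r]=[p,q]+[q,r]\qquad\text{or}\qquad[p,r]=\min([p,q],[q,r]).
\end{equation}

\emph{(a) The four points lie in an open half-plane bounded by a line through the origin.}
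Order them so that $d_{ij}=[p_i,p_j]>0$ for $i<j$. The Pl\"ucker relation
$d_{02}d_{13}=d_{01}d_{23}+d_{03}d_{12}$ shows that $d_{02}>d_{01}$ or $d_{13}>d_{23}$. By
symmetry we may assume the former. Then $p_0,p_1,p_2$ are collinear by \eqref{alt}, and no
other triple is. Hence
\[
d_{03}=\min(d_{01},d_{13})<d_{02},\qquad d_{03}=\min(d_{02},d_{23}),
\]
so that $d_{03}=d_{23}$. Thus $p_3$ is parallel to the line through the other points.

The configuration is therefore equivalent to $p=(1,0)$, $q_j=(m_j,1)$, $j=1,2,3$. Relative
to the pair $p,q_j$, the point $q_k$ has $\lambda=m_j-m_k-1$, so the differences of the
$m_j$ are integers. If $m_j>m_k$, then $[q_l,p+q_j-q_k]\ne0$. At least one difference is
even, and (C3) then shows that all are even. Now let $m_1>m_2>m_3$. Relative to $p,q_1$
the number $\lambda_2$ is positive and odd, and $\lambda_3>\lambda_2$. This contradicts (C3).

\emph{(b) The origin lies in the convex hull of the four points.} By pairwise independence
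it is interior to a triangle, say $p_0p_1p_2$. The vector $-p_3$ is interior to one of the
three cones spanned by two vertices, say to that of $p_0,p_1$. So in the basis $p_0,p_1$
\[
p_2=-(\alpha,\beta),\qquad p_3=-(\alpha',\beta'),\qquad\alpha,\beta,\alpha',\beta'>0 .
\]
Put $\lambda=\alpha+\beta$, $\lambda'=\alpha'+\beta'$ and assume $\lambda\le\lambda'$. By
Step 1 both pairs occur, up to the order of their entries, in the table
\[
\begin{array}{c|c|c|c|c}
\lambda&1&2&3&5\\ \hline
\rule{0pt}{14pt}(\alpha,\beta)&(\frac12,\frac12),\ (\frac13,\frac23)&
(1,1),\ (\frac12,\frac32)&(1,2)&(2,3)
\end{array}
\]

Let $\lambda<\lambda'$ with $\lambda$ odd. By (C3), $(\alpha',\beta')$ is proportional to
$(1+\alpha,1+\beta)$. The pair $(\frac12,\frac12)$ would make $p_2,p_3$ proportional. The
pair $(\frac13,\frac23)$ requires the ratio $4:5$, which does not occur. There remains
$(\alpha,\beta)=(1,2)$, $(\alpha',\beta')=(2,3)$. The linear map with $p_0\mapsto(-1,-1)$,
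$p_1\mapsto(0,1)$ takes this configuration to $\mathcal D$.

Let $\lambda=2<\lambda'$. By (C3), $(\alpha,\beta)$ is proportional to
$(1+\alpha',1+\beta')$. This requires the ratio $2:3$ or $3:4$, and neither occurs for
$\lambda=2$.

Let $\lambda=\lambda'$, say with $\alpha>\alpha'$ and $\beta<\beta'$. Then
\[
[p_1,p_2]=\alpha,\quad[p_1,p_3]=\alpha',\quad[p_2,p_0]=\beta,\quad[p_3,p_0]=\beta',\quad
[p_2,p_3]=\lambda(\alpha-\alpha').
\]
Applying \eqref{alt} to $(p_1,p_2,p_3)$ and to $(p_2,p_3,p_0)$ we get
$\alpha'=[p_2,p_3]=\beta$. Hence $\beta=\alpha^2-\beta^2$, and the table leaves only
$(\alpha,\beta)=(\frac23,\frac13)$, $(\alpha',\beta')=(\frac13,\frac23)$. The linear map
with $p_0\mapsto(3,-1)$, $p_1\mapsto(-3,-1)$ takes this configuration to $\mathcal E$,
which is excluded by Proposition \ref{trap}.

So Step 3 yields only $\mathcal D$.

\smallskip
\noindent\emph{Step 4: five or more points.} It suffices to exclude five non-collinear
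points. Suppose that two of them are proportional. As in Step 2 we may take them to be
$\pm p$ with $p=(0,1)$, and the other three have the form $\pm(1,s)$. By Step 2, any two of
the three values of $s$ differ by $0$ or $\pm2$. So these values cannot all be distinct.
They cannot all be equal either, since the points are distinct. Hence the three points are
$q,-q,q'$ with $[q,q']=\pm2$ and $[q,p]=\pm1$. This violates (C2) for the pair $q,-q$.

Suppose now that the points are pairwise independent. By Step 3 every non-collinear
quadruple is equivalent to $\mathcal D$, and so contains three collinear points. We may
assume that the configuration is $\mathcal D\cup\{q\}$. If $q=(m,-1)$, then some linear map
takes $\mathcal D$ to $\{(0,1),(1,-1),(2,-1),(m,-1)\}$. It fixes $(0,1)$ and preserves the
line through the other points, so it only rescales the first coordinate. Thus
$\{1,2,m\}=\{-s,s,2s\}$ for some $s$. This forces $m=-1$, so $q\in\mathcal D$, which is
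impossible. If $q$ is not on that line, choose two points of $\mathcal D$ which are not on
the line joining $q$ and $(0,1)$. Together with $q$ and $(0,1)$ they form a quadruple
without three collinear points, again a contradiction.

\smallskip
\noindent\emph{Step 5: the origin is one of the points.} By Step 1 we may assume that there
are at least three nonzero points. Condition (C2) for the pair $p_i,0$ says that the
nonzero numbers among the $[p_k,p_i]$ are equal up to sign. So the nonzero coefficients in
the relation of any spanning triple of nonzero points are equal up to sign. This rules out
three points on a line which misses the origin, since their three coefficients are nonzero
with sum zero. Among the types of Step 1 it leaves $(1,1,1)$, $(1,1,0)$ and $(1,1,-1)$. It
also rules out $\mathcal B$, which contains a triple of type $(2,1,-1)$, and $\mathcal C$,
$\mathcal D$, which contain a triple of type $(1,1,2)$. By Steps 1--4, applied to the
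nonzero points, we are in case (iv).
\end{proof}

\section{Conclusions}

We have found all superintegrable KHK maps in the family \eqref{nambu}, in all dimensions.
The octahedral and icosahedral systems of \cite{PZ} do have superintegrable extensions in
this family, but for distinct points only in dimension three: the former extends to
$\mathcal C$ and $\mathcal D$, the latter to $\mathcal D$ alone.

The problem raised in \cite{PZ}, of recognizing from the vector field whether its KHK map
is integrable, is thereby solved for this family as far as superintegrability is concerned.
For general quadratic fields, Theorem \ref{kov} gives a necessary condition and Proposition
\ref{general} a sufficient one for the survival of integrals, and they do not meet. We have
not determined $r(\Phi)$ for every configuration outside the list, nor the degree growth of
these maps. Skew-symmetric Lotka-Volterra systems of higher rank on $\Sigma$, to which the
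proof of Proposition \ref{measure} applies unchanged, are a natural next case.

\end{document}
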